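\documentclass[10pt,b5paper]{article}

\usepackage[textwidth=125mm,textheight=185mm,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathrm M}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\urk}{\operatorname{urk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{^{\mathsf T}}

\title{\bfseries Rank-\(k\) nonincreasing maps\\ and mixed discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Huang's classification of rank-\(k\) nonincreasing linear maps between rectangular matrix spaces over an arbitrary field. If such a map has a value of rank greater than \(k\), then it is \(X\mapsto MXN\) or \(X\mapsto MX\T N\). Polarizing the determinant turns the hypothesis into multilinear identities, which persist under field extension. A dimension count then shows that the generic rank-one matrix has a rank-one image, and factoring this image produces \(M\) and \(N\). No earlier preserver theorem is used.
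\end{abstract}

\section{Introduction}\label{sec:intro}
Let \(\F\) be any field, let \(\phi:\M_{m,n}(\F)\to\M_{p,q}(\F)\) be linear, and let \(1\le k\le\min(m,n)\). The map \(\phi\) is \emph{rank-\(k\) nonincreasing} if \(\rk X\le k\) implies \(\rk\phi(X)\le k\). It is \emph{standard} if there are matrices \(M,N\) over \(\F\) such that
\[
 \phi(X)=MXN\ \text{ for all }X
 \qquad\text{or}\qquad
 \phi(X)=MX\T N\ \text{ for all }X .
\]
The \emph{upper rank} \(\urk S\) of a matrix space \(S\) is the largest rank of a member of \(S\). Our subject is the following result.

\begin{theorem}[{Huang \cite[Theorem~1.1]{Huang}}]\label{thm:main}
The rank-\(k\) nonincreasing maps are exactly the standard maps and the maps with \(\urk(\im\phi)\le k\). In particular, for each of them and for all \(X\in\M_{m,n}(\F)\),
\[
 \rk\phi(X)\le\max\{k,\rk X\}.
\]
\end{theorem}

Dieudonn\'e \cite{Dieudonne} proved that a linear bijection of \(\M_n(\F)\) taking singular matrices to singular matrices is standard, and Botta \cite{Botta} settled the case \(k=1\). Both results hold over every field. Loewy \cite{Loewy,LoewyII} treated arbitrary \(k\) for endomorphisms over infinite fields. Lim \cite{Lim} gave a simple argument for singularity preservers on \(\M_n(\F)\) when \(|\F|>n\), and Huang and Tsai \cite{HT} treated \(k=2\) when \(|\F|\ge5\).

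The only proof of the full theorem known to us is that of \cite[\S2]{Huang}. With \(r=k+1\), it compresses two chosen outputs simultaneously to size \(r\times r\) and expands the determinant of the compressed map in \(r\)-minors. Dieudonn\'e's theorem, in the form of \cite[Theorem~1]{Inv}, identifies this map on one square block of the source. Further arguments determine it on the adjacent rows and columns and then on the opposite block. This yields rank-one nonincrease, to which Botta's theorem is applied.

The proof below needs only linear algebra and unique factorization of polynomials. We attach to \(\phi\) a single multilinear form and evaluate it at a generic point. Rank one then follows from the inequality \(2r-1>4\), or directly from the hypothesis when \(k=1\). There is no simultaneous compression to choose and no extension from a block to the whole source. The theorems of Dieudonn\'e and Botta are obtained as special cases instead of being assumed.

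Several ideas come from earlier work. From \cite{Huang} we keep the use of square output blocks, the use of inclusion--exclusion to find an alternating form, and the aim of reaching rank one. The linear independence step in Proposition~\ref{prop:generic} is a multilinear counterpart of \cite[Lemma~2.2]{Huang}. Lemma~\ref{lem:polar} is an instance of the classical polarization identity \cite{Thomas}. Detecting rank one by derivatives of the determinant is a traditional method for determinant preservers, see \cite{BGL}, and the second-order relations behind Lemma~\ref{lem:four} are those of the apolar ideal of the determinant \cite{Shafiei}. The factorization of a rank-one polynomial matrix in Lemma~\ref{lem:factor} is folklore.

\section{Mixed discriminants}\label{sec:mixed}
In this section \(K\) is any field and \(r\ge2\). The \emph{mixed discriminant} \(D(A_1,\dots,A_r)\) of \(A_1,\dots,A_r\in\M_r(K)\) is the coefficient of \(t_1\cdots t_r\) in
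\[
 \det(t_1A_1+\dots+t_rA_r).
\]
It is linear in each \(A_i\). Replacing every \(A_i\) by \(PA_iQ\), with \(P,Q\in\M_r(K)\), multiplies it by \(\det(PQ)\).

\begin{lemma}\label{lem:polar}
Let \(A_1,\dots,A_s\in\M_r(K)\), and suppose that every sum of fewer than \(s\) of these matrices, with distinct indices, is singular. Then
\[
 \det(A_1+\dots+A_s)=
 \begin{cases}
  D(A_1,\dots,A_r)&\text{if }s=r,\\
  0&\text{if }s>r.
 \end{cases}
\]
\end{lemma}
\begin{proof}
Put \(g(t)=\det(t_1A_1+\dots+t_sA_s)\), a form of degree \(r\). The sum
\[
 \sum_{t\in\{0,1\}^s}(-1)^{s-t_1-\dots-t_s}\,g(t)
\]
adds up the coefficients of those monomials of \(g\) that contain all \(s\) variables. For \(s=r\) the only such monomial is \(t_1\cdots t_r\), and for \(s>r\) there is none. By hypothesis the sum reduces to \(g(1,\dots,1)\).
\end{proof}

For \(A\in\M_r(K)\), let \(A^\perp\) be the space of all \(B\in\M_r(K)\) such that \(D(A,B,C_3,\dots,C_r)=0\) for all \(C_3,\dots,C_r\in\M_r(K)\).

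\begin{lemma}\label{lem:four}
If \(\rk A\ge2\), then \(\dim A^\perp\le4\).
\end{lemma}
\begin{proof}
After multiplying by invertible \(P\) and \(Q\), we may take \(A=\diag(I_h,0)\) with \(h\ge2\). It suffices to show that a matrix \(B\in A^\perp\) is zero if its leading \(2\times2\) block is zero. Given a position \((i,j)\) outside that block, pick \(l\in\{1,2\}\setminus\{i,j\}\). Let \(C_3,\dots,C_r\) be matrix units that occupy all rows other than \(l,i\) and all columns other than \(l,j\). Up to sign, \(D(A,B,C_3,\dots,C_r)\) is then the coefficient of \(t_1t_2\) in the minor of \(t_1A+t_2B\) on rows \(l,i\) and columns \(l,j\). Since \(a_{ll}=1\) and \(b_{ll}=a_{lj}=a_{il}=0\), we get
\[
 0=a_{ll}b_{ij}+a_{ij}b_{ll}-a_{lj}b_{il}-a_{il}b_{lj}=b_{ij}.\qedhere
\]
\end{proof}

\section{From rank nonincrease to the standard form}\label{sec:proof}
We extend \(\phi\) linearly to matrices over any extension field of \(\F\), without assuming that the extension is rank-\(k\) nonincreasing. Let \(x\) and \(y\) be columns of \(m\) and \(n\) independent indeterminates, and put
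\[
 \Phi=\phi(xy\T)=\sum_{i,j}x_iy_j\,\phi(E_{ij}).
\]
The rank of \(\Phi\) is taken over the field \(\F(x,y)\).

\begin{proposition}\label{prop:generic}
If \(\phi\) is rank-\(k\) nonincreasing and \(\urk(\im\phi)>k\), both over \(\F\), then \(\rk\Phi\le1\).
\end{proposition}
\begin{proof}
For \(k=1\), each \(2\)-minor of \(\Phi\) is a quadratic form in \(x\) and in \(y\) that vanishes at all \(\F\)-points. A quadratic form is determined by its values at the vectors \(e_i\) and \(e_i+e_j\). Applying this first to \(x\) and then to \(y\) shows that the minor is zero.

Now let \(r=k+1\ge3\). For \(u_i\in\F^m\), \(v_i\in\F^n\), \(L\in\M_{r,p}(\F)\) and \(R\in\M_{q,r}(\F)\), define
\begin{equation}\label{eq:omega}
 \omega=D\bigl(L\phi(u_1v_1\T)R,\ \dots,\ L\phi(u_rv_r\T)R\bigr).
\end{equation}
This is a multilinear form in the \(u_i\), the \(v_i\), the rows of \(L\) and the columns of \(R\). As \(\phi\) is rank-\(k\) nonincreasing, Lemma~\ref{lem:polar} gives
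\begin{equation}\label{eq:value}
 \omega=\det\bigl(L\phi(u_1v_1\T+\dots+u_rv_r\T)R\bigr).
\end{equation}
If two of the \(u_i\) or two of the \(v_i\) coincide, the argument of \(\phi\) in \eqref{eq:value} has rank at most \(k\), and \(\omega=0\). So \(\omega\) is alternating in the \(u_i\) and in the \(v_i\).

The form \(\omega\) is nonzero. Indeed, take \(X\in\M_{m,n}(\F)\) of least rank \(s\) with \(\rk\phi(X)\ge r\), so that \(s\ge r\). Write \(X=\sum_{i=1}^su_iv_i\T\) and choose \(L,R\) with \(L\phi(X)R\) invertible. By minimality, Lemma~\ref{lem:polar} applies to the \(s\) matrices \(L\phi(u_iv_i\T)R\). It gives \(s=r\) and \(\omega\ne0\).

Over an extension field \(K\) of \(\F\), formula \eqref{eq:omega} defines the \(K\)-multilinear extension of \(\omega\). This is still alternating in the \(u_i\) and in the \(v_i\), because alternation can be checked on basis vectors: a repetition gives zero and an interchange reverses the sign. Let the entries of \(u_i,v_i,L,R\) now be independent indeterminates, with \(u_1=x\) and \(v_1=y\), and let \(K\) be the field they generate over \(\F\). The value of \(\omega\) is then a nonzero polynomial \(c\). By alternation, the matrices \(B_{ij}=L\phi(u_iv_j\T)R\in\M_r(K)\), \(1\le i,j\le r\), satisfy
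\begin{equation}\label{eq:table}
 D(B_{i_1j_1},\dots,B_{i_rj_r})=
 \begin{cases}
  0&\text{if two }i_\nu\text{ or two }j_\nu\text{ coincide},\\
  \pm c&\text{otherwise}.
 \end{cases}
\end{equation}

Given \((i,j)\), let \(i_2,\dots,i_r\) list the indices other than \(i\), and let \(j_2,\dots,j_r\) list those other than \(j\). By \eqref{eq:table}, the linear form \(D(\,\cdot\,,B_{i_2j_2},\dots,B_{i_rj_r})\) is nonzero at \(B_{ij}\) and zero at every other \(B_{i'j'}\). Thus the \(r^2\) matrices \(B_{ij}\) are linearly independent and form a basis of \(\M_r(K)\). Expanding \(C_3,\dots,C_r\) in this basis, we see from \eqref{eq:table} that \(B_{11}^\perp\) contains every \(B_{1j}\) and every \(B_{i1}\). Hence
\[
 \dim B_{11}^\perp\ge2r-1>4,
\]
and \(B_{11}=L\Phi R\) has rank at most one by Lemma~\ref{lem:four}. Each \(2\)-minor of \(\Phi\) is obtained from a \(2\)-minor of \(L\Phi R\) by specializing \(L\) and \(R\), so it is zero.
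\end{proof}

\begin{lemma}\label{lem:factor}
If \(\rk\Phi\le1\), then \(\phi\) is standard or \(\urk(\im\phi)\le1\).
\end{lemma}
\begin{proof}
Assume \(\Phi\ne0\). Divide a nonzero column of \(\Phi\) by the greatest common divisor of its entries in \(\F[x,y]\), and call the result \(a\). Then \(\Phi=ab\T\) for a column \(b\) over \(\F(x,y)\). The reduced denominator of each \(b_j\) divides all entries of \(a\), so \(b\) has polynomial entries.

Whenever \(a_i\) and \(b_j\) are nonzero, their product is a nonzero bilinear form in \(x,y\). Both factors are therefore homogeneous in \(x\) and in \(y\), with bidegrees adding up to \((1,1)\). Thus the nonzero entries of \(a\) share one bidegree, and those of \(b\) have the complementary one. If \(a\) is constant, all columns of all \(\phi(E_{ij})\) lie in \(\F a\), so \(\urk(\im\phi)\le1\). If \(b\) is constant, the same argument applies to rows. In the two remaining cases there are matrices \(M,N\) over \(\F\) with
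\[
 a=Mx,\quad b\T=y\T N
 \qquad\text{or}\qquad
 a=My,\quad b\T=x\T N .
\]
Comparing coefficients of \(x_iy_j\) gives \(\phi(X)=MXN\) or \(\phi(X)=MX\T N\), respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A rank-\(k\) nonincreasing map with \(\urk(\im\phi)>k\) is standard by Proposition~\ref{prop:generic} and Lemma~\ref{lem:factor}. In the other direction, \(\rk\phi(X)\) is at most \(\rk X\) when \(\phi\) is standard and at most \(k\) when \(\urk(\im\phi)\le k\). Both kinds of map therefore obey the stated inequality and are rank-\(k\) nonincreasing.
\end{proof}

The last example shows why we extend the form \(\omega\) to a larger field, and not the rank condition itself.

\begin{example}
Over \(\F_2\), the map \(X\mapsto\diag(x_{11},\,x_{12},\,x_{11}+x_{12})\) on \(\M_3\) takes only singular values, so it is rank-two nonincreasing. Its extension to \(\F_4\) sends the rank-one matrix \(E_{11}+\alpha E_{12}\), with \(\alpha\notin\F_2\), to an invertible matrix. Here \(\omega=0\) over both fields, and \eqref{eq:value} fails over \(\F_4\). The proof above uses \eqref{eq:value} only over the ground field.
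\end{example}

\paragraph*{Use of generative AI.}
The argument and the text of this note were produced by an AI model.

\end{document}
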